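\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fP}{{\mathfrak P}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}

\newtheoremstyle{thm}{6pt}{6pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{thm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}
\newtheorem{exempl}{Example}
\newtheoremstyle{remarque}{6pt}{6pt}{}{}{\itshape}{:}{.5em}{}
\theoremstyle{remarque}
\newtheorem*{rmq}{Remark}

\title{LVMB manifolds and starshaped spheres: an elementary proof}
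\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Tambour attached a simplicial complex to every LVMB manifold, and proved that it is a rationally starshaped sphere which, for a LVM manifold, is dual to the associated polytope. We give a short proof of this theorem from the definitions. The sphere is obtained by projecting the standard realization of the complex along a linear subspace. The projection is one-to-one because the manifold is Hausdorff, it reaches every direction because the manifold is compact, and the contraction principle makes it rational. The same description gives a quick proof of the converse.
\end{abstract}

\section*{Introduction}

The manifolds of Hopf and of Calabi and Eckmann belong to a large family of compact complex manifolds, almost none of them K\"ahler, which was constructed by L\'opez de Medrano and Verjovsky \cite{LdMV} and by Meersseman \cite{M}. Each of these \emph{LVM manifolds} comes with a simple polytope, its quotient by a compact torus. Bosio \cite{B} enlarged the family to that of \emph{LVMB manifolds}, and characterized the admissible data by two conditions, substitution and imbrication. In \cite{T1}, Tambour showed that the role of the polytope is then played by a rationally starshaped sphere. His proof starts from Bosio's criterion, perturbs the data in order to obtain an algebraic action, and studies the toric quotient of \cite{CFZ} with the help of Holmann's theorem on orbifolds and of the orbit-cone correspondence.

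\medskip

Other approaches have appeared since. Tambour \cite{T2} translates Bosio's conditions by a Gale transform, and shows separately that starshaped spheres are rationally starshaped. Battisti \cite{Ba} deduces from Bosio's criterion, using the manifold with corners of a fan, that a certain fan projects bijectively onto a complete one. Related correspondences are due to Battaglia and Zaffran \cite{BZ} and to Ishida \cite{I}. The most direct treatment we know is Panov's survey \cite{P}. After developing Gale duality for fans, it proves that the action is proper exactly when the dual vectors define a fan, and that the quotient by a proper action is compact exactly when this fan is complete. To reach Tambour's theorem from there, one still has to know that the action is proper and to make the fan rational.

\medskip

Our aim is to show that these intermediate stages can be left out. For the sphere, we use only that the orbit space is compact and Hausdorff. We need neither Bosio's criterion nor the freeness or properness of the action, and there are no charts, separating hyperplanes, pseudo-manifolds or toric varieties. The only outside facts are that finitely generated cones are closed, the contraction principle and, for the LVM case, Carath\'eodory's theorem and the description of the faces of a polytope (see \cite{Z} for the convex geometry).

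What we contribute is the proof, not the statements. Propositions \ref{separated} and \ref{compact} below amount to the two properties in Battisti's theorem, and correspond to one direction of each of Panov's two equivalences. The idea of detecting cones by limits of one-parameter subgroups is classical in toric geometry (\cite{F}, ch.~2).

\medskip

In the first part, we give the definitions. In the second, we turn the two topological hypotheses into two linear statements about a cone $C$ and a subspace $W$ of $\R^n$. The third part deduces the sphere from them, and the fourth identifies it in the LVM case. This completes the proof of the main theorem. The fifth part is a complement, in which the same two statements yield the converse, due to Tambour \cite{T1} and, for moment-angle complexes, also to Panov and Ustinovsky \cite{PU}.

\medskip

The results proved are thus the following.

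\begin{thm}[Tambour]\label{main}
The complex $\cP$ associated to a LVMB manifold is a rationally starshaped sphere. For a LVM manifold, $\cP$ is isomorphic to the boundary complex of the dual of the associated polytope.
\end{thm}

\begin{thm}[Tambour, Panov--Ustinovsky]\label{converse}
Every starshaped sphere $K$ is the associated complex of a LVMB manifold, which is homeomorphic to the product of the moment-angle complex of $K$ with some circles.
\end{thm}

\subsection*{Notations}

\begin{itemize}
\item Products of vectors of $\C^n$, as well as $\exp(z)$ and $\log|z|$, are taken coordinate by coordinate, and $\langle z,w\rangle=\sum_j z_jw_j$.
\item $\supp(y)=\{j\mid y_j\neq0\}$, and $e_1,\dots,e_n$ is the canonical basis of $\R^n$.
\item Vectors carry the sup norm $\|\cdot\|$, and matrices the corresponding operator norm.
\item $\Conv$ is the convex hull and $\pos$ is the set of nonnegative linear combinations, with $\pos(\emptyset)=\{0\}$.
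\item $\D$ is the closed unit disk of $\C$. Manifolds are Hausdorff.
\end{itemize}

\section{LVMB manifolds and their associated complex}

We follow \cite{B} and \cite{T1}. Let $\cE$ be a nonempty family of subsets of $\{1,\dots,n\}$, each with $2m+1$ elements, called the \emph{fundamental subsets}. Let $l=(l_1,\dots,l_n)$ be points of $\C^m$ such that, for every $P\in\cE$, the family $(l_p)_{p\in P}$ is a real affine basis of $\C^m$. The \emph{associated complex} is the simplicial complex
\[
\cP=\{\,I\subset\{1,\dots,n\}\mid I\cap P=\emptyset\text{ for some }P\in\cE\,\}.
\]
The group
\[
H=\left\{\,\left(\alpha e^{\langle l_1,T\rangle},\dots,\alpha e^{\langle l_n,T\rangle}\right)\ \middle|\ \alpha\in\C^*,\ T\in\C^m\,\right\}\subset(\C^*)^n
\]
acts by multiplication on the open set
\[
\cS=\{\,z\in\C^n\mid \{j\mid z_j=0\}\in\cP\,\},
\]
which contains $(\C^*)^n$.

\begin{defn}
The pair $(\cE,l)$ is a \emph{good system} if the orbit space $\cN=\cS/H$ is compact and has a structure of complex manifold making the projection holomorphic. Then $\cN$ is called a \emph{LVMB manifold}.
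\end{defn}

\begin{defn}
A simplicial $(d-1)$-sphere is \emph{starshaped} if it has a realization in $\R^d$ which is met exactly once by each ray issued from $0$. It is \emph{rationally starshaped} if, in addition, the vertices can be taken in $\Z^d$.
\end{defn}

We put $d=n-2m-1$. If $d=0$, then $\cP=\{\emptyset\}$ is the sphere of dimension $-1$ by convention, so we assume $d\geq1$ in the next two sections.

\section{The cone $C$ and the subspace $W$}

Let $(\cE,l)$ be a good system. We represent the complex and the group by two subsets of $\R^n$:
\[
C=\{\,y\in\R_{\geq0}^n\mid\supp(y)\in\cP\,\}=\bigcup_{I\in\cP}\pos(e_i,\,i\in I),
\qquad
W=\{\,\log|h|\ \mid h\in H\,\}.
\]
The elements of $W$ are the vectors $(f(l_1),\dots,f(l_n))$, where $f$ is a real affine function on $\C^m$. So $W$ is a linear subspace of dimension $2m+1$. The sets $C-C$ and $C+W$ are finite unions of finitely generated cones, hence they are closed.

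\medskip

The first proposition uses only that $\cN$ is Hausdorff.

\begin{prop}\label{separated}
We have $(C-C)\cap W=\{0\}$.
\end{prop}

\begin{proof}
Let $y,y'\in C$ and $h\in H$ satisfy $y-y'=\log|h|$. After subtracting $\min(y_j,y'_j)$ from both $y_j$ and $y_j'$, we may assume that $y$ and $y'$ have disjoint supports. Write $h=u\exp(y-y')$ with $u\in(S^1)^n$. For every integer $k$,
\[
h^k\exp(-ky)=u^k\exp(-ky').
\]
Let $k\to+\infty$ along a subsequence on which $u^k$ converges. Then $\exp(-ky)$ and $u^k\exp(-ky')$ tend to points $z$ and $z'$ whose zero coordinates are indexed by $\supp(y)$ and $\supp(y')$ respectively. In particular $z,z'\in\cS$. The two sequences have the same image in the Hausdorff space $\cN$, so $z$ and $z'$ lie in the same orbit, and have the same zero coordinates. The two supports are thus both equal and disjoint, and $y=y'=0$.
\end{proof}

The second one uses only that $\cN$ is compact.

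\begin{prop}\label{compact}
We have $C+W=\R^n$.
\end{prop}

\begin{proof}
For $R>0$, let $U_R$ be the open set of points $z$ such that $|z_j|<e^R$ for all $j$, and $|z_p|>e^{-R}$ for all $p$ in some fundamental subset. These sets increase with $R$ and their union is $\cS$. Their images in $\cN$ are open, so by compactness there is an $R$ such that $U_R$ meets every orbit.

Let $x\in\R^n$, and choose $h\in H$ with $h\exp(-x)\in U_R$. The coordinates of $x-\log|h|$ are all greater than $-R$, and those indexed by some fundamental subset are less than $R$. Replacing by $0$ each coordinate which is less than $R$, we move this vector by less than $R$ and we obtain a point of $C$. So every $x$ is within distance $R$ of $C+W$. Applying this to $kx$ and dividing by $k$, we see that $x$ is within distance $R/k$ of $C+W$ for every $k\geq1$. Since $C+W$ is closed, it contains $x$.
\end{proof}

\section{The rationally starshaped sphere}

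Let $A:\R^n\to\R^d$ be a linear surjection with kernel $W$. The two propositions say exactly that $A$ maps $C$ bijectively onto $\R^d$. We now replace $A$ by an integer matrix.

\begin{prop}\label{rational}
There is a $d\times n$ integer matrix $B$ which maps $C$ bijectively onto $\R^d$.
\end{prop}

\begin{proof}
Let $s:\R^d\to C$ be the inverse of $A|_C$. The unit vectors of $C-C$ form a compact set on which $A$ does not vanish, by proposition \ref{separated}. Hence there is $c>0$ such that $\|Ay-Ay'\|\geq c\|y-y'\|$ for all $y,y'\in C$, that is, $s$ is $(1/c)$-Lipschitz. Choose a rational matrix $B$ with $\|B-A\|<c$. For each $b\in\R^d$, the map
\[
x\longmapsto b-(B-A)s(x)=x+\bigl(b-Bs(x)\bigr)
\]
is a contraction of $\R^d$, so it has exactly one fixed point. In other words, $Bs(x)=b$ has exactly one solution, and $B|_C$ is bijective. It remains to multiply $B$ by a common denominator of its entries.
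\end{proof}

\begin{proof}[Proof of the first part of theorem \ref{main}]
The set
\[
\Delta=\Bigl\{\,y\in C\ \Big|\ \sum_j y_j=1\,\Bigr\}=\bigcup_{I\in\cP}\Conv(e_i,\,i\in I)
\]
is the standard realization of $\cP$. Since $B$ is linear and injective on $\Delta$, the image $B(\Delta)$ is a realization of $\cP$ in $\R^d$. Its vertices are columns of $B$, so they lie in $\Z^d$. The bijection $B|_C$ matches the rays of $C$ with the rays of $\R^d$ issued from $0$, and each ray of $C$ meets $\Delta$ exactly once, away from $0$. So each ray issued from $0$ meets $B(\Delta)$ exactly once, away from $0$. Radial projection is then a continuous bijection from the compact set $B(\Delta)$ onto $S^{d-1}$, hence a homeomorphism. Thus $\cP$ is a rationally starshaped sphere of dimension $d-1=n-2m-2$.
\end{proof}

\begin{exempl}
In the running example of \cite{T1}, the fundamental subsets are $\{1,2,5\}$, $\{1,4,5\}$, $\{2,3,5\}$ and $\{3,4,5\}$, and $l=(1,i,1,i,0)$. Here $W$ is defined by $x_1=x_3$ and $x_2=x_4$. We can take $Bx=Ax=(x_1-x_3,\,x_2-x_4)$, and $B(\Delta)$ is the boundary of the square with vertices $(\pm1,0)$ and $(0,\pm1)$.
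\end{exempl}

\begin{rmq}
The proof applies to any simplicial complex $\cP$ on $\{1,\dots,n\}$, with the complements of its facets as fundamental subsets, and to any subgroup $H$ of $(\C^*)^n$ for which $W$ is a linear subspace. If $\cS/H$ is compact and Hausdorff, then $\cP$ is a rationally starshaped sphere of dimension $n-\dim W-1$.
\end{rmq}

\section{The LVM case}

The manifold $\cN$ is a \emph{LVM manifold} when, after a translation of the $l_j$ (which does not change $H$), the following conditions hold:
\begin{itemize}
\item[(a)] $0$ is not in the convex hull of $2m$ of the points $l_j$;
\item[(b)] $\cE$ consists of all the sets $P$ with $2m+1$ elements such that $0\in\Conv(l_p,\,p\in P)$.
\end{itemize}
In \cite{B} and \cite{T1}, this is phrased with a connected component of the complement of the convex hulls in (a), and it suffices to put the origin in that component. The \emph{associated polytope} is
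\[
\fP=\Bigl\{\,r\in\R_{\geq0}^n\ \Big|\ \sum_j r_jl_j=0,\ \sum_j r_j=1\,\Bigr\}.
\]
The description of its faces is known from \cite{BM}. We include the short argument.

\begin{proof}[Proof of the second part of theorem \ref{main}]
The nonempty faces of $\fP$ are the nonempty sets among the
\[
F_I=\{\,r\in\fP\mid r_i=0\text{ for all }i\in I\,\},\qquad I\subset\{1,\dots,n\}.
\]
If $F_I\neq\emptyset$, then $0\in\Conv(l_j,\,j\notin I)$. By Carath\'eodory's theorem, (a) and (b), some fundamental subset is disjoint from $I$, so $I\in\cP$.

Conversely, let $I$ be disjoint from $P\in\cE$. By (a) and (b), $0$ is interior to the simplex $\Conv(l_p,\,p\in P)$, which therefore contains $-\varepsilon\sum_{j\notin I}l_j$ for small $\varepsilon>0$. This gives a relation $\sum_j r_jl_j=0$ with $r_j>0$ for $j\notin I$ and $r_j=0$ for $j\in I$. After normalization, it is a point of $\fP$ whose zero coordinates are exactly those indexed by $I$. Hence $F_I\neq\emptyset$, and $F_I\subset F_J$ if and only if $J\subset I$.

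So $I\mapsto F_I$ is an order-reversing isomorphism from $\cP$ onto the poset of nonempty faces of $\fP$. This means that $\cP$ is the boundary complex of the dual polytope.
\end{proof}

\section{Inverse construction}

This section is not needed for theorem \ref{main}. The properness argument below follows those of \cite{PU} and \cite{Ba}, and compactness is obtained from a dense subset as in \cite{I}.

\medskip

Let $K$ be a starshaped $(d-1)$-sphere on the vertices $1,\dots,v$. For $N\geq v$, its \emph{moment-angle complex} in $\C^N$ is
\[
\cZ_{K,N}=\bigl\{\,z\in\D^N\ \big|\ \{j\mid |z_j|<1\}\in K\,\bigr\}=\cZ_{K,v}\times(S^1)^{N-v}.
\]

\begin{proof}[Proof of theorem \ref{converse}]
Let $a_1,\dots,a_v\in\R^d$ be the vertices of a starshaped realization. Choose $n>v$ such that $n-d=2m+1$ is odd, and add vectors $a_{v+1},\dots,a_n$ so that $\sum_j a_j=0$. Let $\cE$ consist of the complements in $\{1,\dots,n\}$ of the facets of $K$, so that $\cP=K$. The matrix $A$ with columns $a_j$ maps $C$ bijectively onto $\R^d$. Its kernel has dimension $2m+1$ and contains $(1,\dots,1)$. It thus has a basis forming the columns of a matrix with rows $(1,l_j)$, where $l_j\in\R^{2m}=\C^m$.

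With this choice of $l$, we have $W=\ker A$, so $C+W=\R^n$ and $(C-C)\cap W=\{0\}$. Writing a vector as the difference of its positive and negative parts, we get:
\begin{equation}\tag{$*$}
\text{if $w\in W$ is $\leq0$ on some $P\in\cE$ and $\geq0$ on some $Q\in\cE$, then $w=0$.}
\end{equation}
In particular, a real affine function which vanishes on $(l_p)_{p\in P}$ is zero, so this family is an affine basis. For $g=(\alpha,T)\in\C^*\times\C^m$, let $w(g)\in W$ be the vector with coordinates $\log|\alpha e^{\langle l_j,T\rangle}|$. It depends on $(\log|\alpha|,T)$ through a linear isomorphism.

The action of $\C^*\times\C^m$ on $\cS$ is free: if $g\cdot z=z$, then $w(g)=0$ by $(*)$, so $T=0$ and then $\alpha=1$. It is also proper. Indeed, if $z^{(k)}$ and $g_k\cdot z^{(k)}$ converge in $\cS$, then $w(g_k)$ is bounded above on some $P\in\cE$ and bounded below on some $Q\in\cE$. If $w(g_k)$ were unbounded, a limit point of $w(g_k)/\|w(g_k)\|$ would contradict $(*)$. So $(g_k)$ has a convergent subsequence. The quotient by a free and proper holomorphic action is a complex manifold with holomorphic projection (\cite{Hu}, \S2.1), and this applies to $\cN$.

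Finally, consider the compact set $\cZ=\cZ_{K,n-1}\times\{1\}\subset\cS$. If $z\in(\C^*)^n$, write $-\log|z|=y+\log|h|$ with $y\in C$ and $h\in H$. Then $|hz|=\exp(-y)$ and $y_n=0$, so a scalar multiple of $hz$ lies in $\cZ$. The image of $\cZ$ in $\cN$ is therefore dense. Being compact, it is the whole of $\cN$, and $(\cE,l)$ is a good system. If $z$ and $g\cdot z$ both lie in $\cZ$, then $w(g)$ is $\leq0$ where $|z_j|=1$ and $\geq0$ where $|(g\cdot z)_j|=1$. By $(*)$ we get $T=0$, and the last coordinate gives $\alpha=1$. So $\cZ\to\cN$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\end{document}
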